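# A short construction of stable motivic homotopy theory for complex analytic stacks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Magen constructed a pullback formalism $\mathrm{SH}^{\mathrm{hol}}$ on complex analytic stacks with finite stabilizers and characterized it by a universal property. We give a short proof of the whole theorem from standard facts of higher category theory. It uses no Oka principle, pseudotopologies, monadic descent, cyclic permutation condition or telescope model of stabilization. We also prove the initiality theorem of Drew–Gallauer and Martini–Wolf, which the original proof quotes.

## 1. The theorem

"Category" means ∞-category.

**Formalisms.** A *context* is a category $\mathcal C$ with a class of *smooth* maps that contains the equivalences and is stable under composition and base change. The full subcategory $\mathrm{Sm}_S\subset\mathcal C_{/S}$ of smooth maps is assumed essentially small. It is again a context. A full subcategory of $\mathcal C$ is *closed* if it contains the source of every smooth map whose target it contains.

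A *preformalism* is a functor $D$ from $\mathcal C^{\mathrm{op}}$ to symmetric monoidal categories with the following property. For each smooth $p$, the functor $p^*$ has a left adjoint $p_\sharp$, and the base change and projection maps
$$p'_\sharp f'^*\to f^*p_\sharp,\qquad p_\sharp(M\otimes p^*N)\to p_\sharp M\otimes N$$
are invertible. Transformations are always symmetric monoidal. A transformation $\phi$ is a *morphism* if it commutes with every $p_\sharp$, meaning that the mate $p_\sharp\phi\to\phi p_\sharp$ is invertible.

A *(pullback) formalism* is a preformalism with values in $\mathrm{CAlg}(\mathrm{Pr}^L)$. Transformations between functors with values there are required to preserve colimits. A formalism is *pointed* if its values have zero objects. For smooth $p:X\to S$ and $M\in D(S)$, write
$$[X]=p_\sharp1,\qquad D(X;M)=\mathrm{Map}_{D(X)}(1,p^*M).$$

**Stacks.** A *stack* is a sheaf of spaces on the site of Hausdorff, second countable complex spaces. A map of stacks is *smooth*, *étale* or *open* if it is representable by submersions, local biholomorphisms or open embeddings, respectively.

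A *global quotient* is a stack $X/G$, where $G$ is a finite group acting on a complex space $X$. The smooth maps to $X/G$ are the quotients of the equivariant submersions $Y\to X$. So the global quotients form a closed, essentially small subcategory.

A *Nisnevich pair* on $S$ consists of an open $U\to S$ and an étale $X\to S$ whose fibre over each point outside $U$ is a single point. Its *square* is the cartesian square of these two maps. *Nisnevich covers* are the families obtained from open covers and Nisnevich pairs by composition. They form a pretopology.

Let $H(S)$ be the category of Nisnevich sheaves on $\mathrm{Sm}_S$ that invert all torsors $F\to X$ under vector bundles. This is Magen's $H^{\mathrm{hol}}(S)$. Let $H_\bullet(S)$ be its category of pointed objects. In a pointed formalism, a vector bundle $V$ has the Thom space $\mathrm{Th}(V)=[V]/[V\smallsetminus0]$. We regard a finite-dimensional complex representation $W$ of $G$ as a vector bundle on any $X/G$.

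**Theorem.** *Let $\mathcal C$ be a closed subcategory of stacks in which every object has a Nisnevich cover by global quotients. There is an initial object $\mathrm{SH}$ among the pointed formalisms $D$ on $\mathcal C$ that satisfy the following, for all $S\in\mathcal C$ and $M\in D(S)$.*

- **(A1)** *$D(\varnothing)$ is contractible.*
- **(A2)** *$D(-;M)$ sends the square of each Nisnevich pair on $S$ to a pullback.*
- **(A3)** *$D(S;M)\simeq\lim_\alpha D(U_\alpha;M)$ for each increasing, ordinal-indexed open cover $(U_\alpha)$ of $S$.*
- **(A4)** *$D(S;M)\simeq D(S\times\mathbb C;M)$.*
- **(A5)** *$\mathrm{Th}(W)\in D(X/G)$ is invertible for each global quotient $X/G\in\mathcal C$ with $X$ Stein and each representation $W$ of $G$.*

*Moreover:*

1. *$\mathrm{SH}$ satisfies descent for Nisnevich covers and sends the squares of Nisnevich pairs to pullbacks.*
2. *In $\mathrm{SH}$, and in every $D$ as above, all Thom spaces are invertible and pullback along a vector bundle torsor is fully faithful.*
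3. *Let $Z\to S$ be a closed embedding, and let $X\to S$ be étale with $X\times_SZ\simeq Z$. Then $\mathrm{SH}_Z(S;M)\simeq\mathrm{SH}_Z(X;M)$, where $\mathrm{SH}_Z(Y;M)$ is the fibre of $\mathrm{SH}(Y;M)\to\mathrm{SH}(Y\times_S(S\smallsetminus Z);M)$.*
4. *$H_\bullet$ is a formalism, with a unique morphism $\Sigma^\infty:H_\bullet\to\mathrm{SH}$. On each global quotient $X/G\in\mathcal C$, it is the formal $\otimes$-inversion of the objects $\mathrm{Th}(W)$, for $W$ a representation of $G$.*
5. *For such $X/G$, the category $\mathrm{SH}(X/G)$ is generated under sifted colimits by the objects $[Y/G]\otimes\mathrm{Th}(W)^{-1}$, where $Y\to X$ is an equivariant submersion and $Y$ is Stein.*

For reduced stacks this is [M1, Theorem 5.3.10], the precise form of the main result announced in that paper's introduction. Section 7 compares the two wordings.

## 2. Previous work and what is new

The only earlier proof I know is Magen's, which draws on §§1–4 and Appendices B–F of [M1]. The sequels [M2, M3] build on it. Since [M3] already uses $\mathrm{SH}^{\mathrm{hol}}$ without a reducedness hypothesis, I claim no novelty for dropping that hypothesis.

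What is new is the proof. We keep the plan of stabilizing on global quotients and then gluing, which goes back to Hoyois [Ho], Khan–Ravi [KR] and Cnossen [C2]. We replace each of its four substantial steps.

| Step | In [M1] | Here |
|---|---|---|
| The initial formalism | Quoted from [DG] and the internal higher category theory of [MW] | One relative Kan extension (Lemma 1) |
| Descent and gluing | Pseudotopologies, locally quasi-admissible maps, monadic descent | One right Kan extension (Lemmas 3 and 4) |
| Inverting objects | Symmetric objects and the telescope of [Ro] | Extension of scalars (Lemma 2, Proposition 6) |
| Enough representation spheres | Global complements of bundles, via [Se] and the equivariant Oka principle [KLS] | Averaging a local frame (Lemma 7, Proposition 11) |

The last replacement works because we first invert the representation spheres of one fixed group. That is an extension of scalars, so it produces a formalism automatically. In that formalism, the invertibility of any other Thom space is a local question.

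Lemma 1 is due to Drew–Gallauer [DG] for ordinary categories and to Martini–Wolf [MW] in general. Our proof combines Fox's theorem on coalgebras [Fo] with the idea behind free fibrations [GHN]. Cnossen used extension of scalars for parametrized inversions [C1, Proposition 2.38]. Lemmas 2–4, Corollary 5 and Proposition 6 have counterparts in [M1, §§1.3, 2.4, 4.1, D.2]. Lemma 8 is the analytic form of a fact from [MV], and Lemma 7 is classical averaging. All of these are proved below. No result of [M1], [DG] or [MW] is assumed.

## 3. Standard facts

We use that the mate of a composite square is the composite of the mates. We also use that Stein open sets form a basis of any complex space and are closed under finite intersections [GR]. The other inputs are as follows.

**(S1) Universal constructions.** For a small symmetric monoidal category $A$, the category $\mathrm{Psh}(A)$ is the free object of $\mathrm{CAlg}(\mathrm{Pr}^L)$ on $A$ [HA, §4.8.1]. For $A\in\mathrm{CAlg}(\mathrm{Pr}^L)$ there are universal maps $A\to A'$ that do each of the following:

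- Invert a set of arrows that is stable under tensoring with generators. Here $A'$ is the subcategory of local objects [HA, 2.2.1.9].
- Have pointed target. Here $A'=A_\bullet$ [HA, 4.8.2.11].
- Make a set $\Theta$ of objects invertible. We write $A'=A[\Theta^{-1}]$ [Ro, §2.1; Ho, §6.1].

In each case $\mathrm{Map}(A',B)$ is the union of the components of $\mathrm{Map}(A,B)$ with the stated property.

**(S2) Naturality.** Let $D:\mathcal C^{\mathrm{op}}\to\mathrm{CAlg}(\mathrm{Pr}^L)$ be a functor. Choose maps $D(S)\to E(S)$ of these three kinds such that every composite $D(S)\to D(S')\to E(S')$ factors through $E(S)$. They assemble to a transformation $D\to E$. A transformation out of $D$ that factors through $E$ objectwise does so uniquely as a transformation [Ra, Appendix A]. This is the Yoneda lemma applied to a subfunctor of $\mathrm{Map}(D(-),-)$.

**(S3) Extension of scalars.** The pushout of $B\leftarrow A\to R$ in $\mathrm{CAlg}(\mathrm{Pr}^L)$ is $B\otimes_AR$. It is generated under colimits by the objects $b\otimes r$. If $A\to B$ has a left adjoint satisfying the projection formula, then so does $R\to B\otimes_AR$, and the mate of the pushout square is invertible.

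Indeed, the projection formula makes the adjunction $A$-linear [HA, §7.3.2]. The operation $-\otimes_AR$ preserves linear adjunctions, because the equivalence $\mathrm{Fun}^L_R(M\otimes_AR,N)\simeq\mathrm{Fun}^L_A(M,N)$ makes it a 2-functor with 2-natural unit.

**(S4) Limits.** Limits in $\mathrm{CAlg}(\mathrm{Pr}^L)$ are computed on underlying categories. Suppose the functors in a diagram $(A_i\to B_i)_i$ have left adjoints commuting with the transition functors. Then $\lim A_i\to\lim B_i$ has a left adjoint commuting with the projections [HA, 4.7.4.18].

**(S5) Coalgebras.** Categories with finite products embed fully faithfully in symmetric monoidal categories. The embedding has the right adjoint $A\mapsto A^c=\mathrm{CAlg}(A^{\mathrm{op}})^{\mathrm{op}}$, whose counit is the conservative forgetful functor [HA, 2.4.1.9, 2.4.3.18, 3.2.4.7]. If a symmetric monoidal functor has a left adjoint, the adjunction lifts to coalgebras [HA, 7.3.2.7].

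**(S6) Relative Kan extension.** Let $\mathcal A$ and $\mathcal D$ be categories over $\mathcal C$. Let $\mathcal A_0\subset\mathcal A$ be a full coreflective subcategory with counit $\varepsilon$. Suppose $\mathcal D$ has all cocartesian lifts of the images in $\mathcal C$ of the arrows $\varepsilon_a$. Then restriction is an equivalence from the functors $\mathcal A\to\mathcal D$ over $\mathcal C$ that make every $\varepsilon_a$ cocartesian to $\mathrm{Fun}_{\mathcal C}(\mathcal A_0,\mathcal D)$ [HTT, 4.3.1.4, 4.3.1.7, 4.3.2.15].

## 4. Formalisms on an arbitrary context

The functor $S\mapsto\mathrm{Sm}_S$ is a preformalism. Its tensor product is $\times_S$, and $p_\sharp$ is composition with $p$.

**Lemma 1.** *$\mathrm{Sm}$ is the initial preformalism.*

*Proof.* Let $D$ be a preformalism. By (S5), the adjunctions $p_\sharp\dashv p^*$ lift to $D^c$. Since the forgetful functors are conservative, $D^c$ is a preformalism, and morphisms $\mathrm{Sm}\to D$ are the same as morphisms $\mathrm{Sm}\to D^c$. So we may assume that $\otimes$ is the cartesian product in $D$.

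Let $\mathcal D\to\mathcal C$ be the cartesian fibration of $D$. That of $\mathrm{Sm}$ is the target functor $\mathcal A\to\mathcal C$, where $\mathcal A\subset\mathrm{Fun}(\Delta^1,\mathcal C)$ is the full subcategory of smooth maps. In both fibrations, the cocartesian arrows over a smooth map $p$ are the arrows $M\to p_\sharp M$ given by the units. A morphism $\mathrm{Sm}\to D$ is therefore a functor $\Phi:\mathcal A\to\mathcal D$ over $\mathcal C$ that preserves

- (a) cartesian arrows,
- (b) cocartesian arrows over smooth maps,
- (c) finite products in the fibres.

The functor $X\mapsto\mathrm{id}_X$ embeds $\mathcal C$ in $\mathcal A$ and is left adjoint to the source functor. Its counit $\varepsilon_p:\mathrm{id}_X\to p$ is cocartesian over $p$. Hence every morphism satisfies

$(*)$ each $\Phi(\mathrm{id}_X)$ is terminal in $D(X)$, and each $\Phi(\varepsilon_p)$ is cocartesian.

By (S6), functors over $\mathcal C$ satisfying $(*)$ correspond to sections of $\mathcal D\to\mathcal C$ with fibrewise terminal values. Pullback preserves terminal objects, so the fibrewise terminal objects span a subcategory mapping equivalently to $\mathcal C$. The space of these sections is thus contractible. It remains to deduce (a)–(c) from $(*)$, which gives $\Phi(p)=p_\sharp1$.

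(a) Let $p'$ be the base change of $p$ along $f$. Apply $\Phi$ to the naturality square of $\varepsilon$ for $p'\to p$. This identifies $\Phi(p')\to f^*\Phi(p)$ with the invertible base change map $p'_\sharp f'^*1\to f^*p_\sharp1$.

(b) The cocartesian arrow $q\to pq$, precomposed with $\varepsilon_q$, is $\varepsilon_{pq}$. As $\Phi(\varepsilon_q)$ and $\Phi(\varepsilon_{pq})$ are cocartesian, so is $\Phi(q\to pq)$.

(c) By the projection formula, $p_\sharp1\leftarrow p_\sharp p^*N\to N$ is a product diagram, both in $\mathrm{Sm}$ and in $D$. The functor $\Phi$ preserves these diagrams by $(*)$, (a) and (b). They account for all binary products in $\mathrm{Sm}$. ∎

For a formalism $D$, extend the unique morphism by colimits to a transformation $[-]:\mathrm{Psh}(\mathrm{Sm})\to D$. By uniqueness, morphisms of formalisms commute with $[-]$. The cocartesian arrows $\Phi(\varepsilon_p)$ give equivalences, natural in $X\in\mathrm{Sm}_S$,
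$$D(X;M)\simeq\mathrm{Map}_{D(S)}([X],M).\tag{4.1}$$

**Lemma 2.** *Let $\phi:D\to E$ be a transformation from a preformalism to a functor $E:\mathcal C^{\mathrm{op}}\to\mathrm{CAlg}(\mathrm{Pr}^L)$. Suppose that for each smooth $p:X\to S$:*

- *(i) $p^*:E(S)\to E(X)$ has a left adjoint that satisfies the projection formula and commutes with $\phi$;*
- *(ii) the objects $\phi(M)\otimes p^*N$ generate $E(X)$ under colimits.*

*Then $E$ is a formalism, and a transformation $\psi$ from $E$ to a formalism is a morphism whenever $\psi\phi$ is.*

*The hypotheses hold if $D$ is a formalism and $D(X)\otimes_{D(S)}E(S)\to E(X)$ is an equivalence for every smooth $X\to S$.*

*Proof.* The mate $\beta:p_\sharp\psi\to\psi p_\sharp$ is invertible at $\phi(M)$, since $\phi$ and $\psi\phi$ commute with $p_\sharp$. The projection formulas identify $\beta_{L\otimes p^*N}$ with $\beta_L\otimes\psi N$. Both sides of $\beta$ preserve colimits, so $\beta$ is invertible by (ii).

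The same argument with $f^*$ in place of $\psi$ proves base change for $E$, because $f^*\phi\simeq\phi f^*$ commutes with $p_\sharp$. The last assertion is (S3). ∎

Let $\mathcal U=\{p_i:U_i\to S\}$ be a small family of smooth maps. Write $\langle\mathcal U\rangle$ for the sieve it generates in $\mathrm{Sm}_S$. As a presheaf, this is the colimit of the Čech nerve of $\mathcal U$.

**Lemma 3.** *For a formalism $D$, the following are equivalent:*

- *(a) the $p_i^*$ are jointly conservative;*
- *(b) $[\langle\mathcal U\rangle]\to1$ is invertible;*
- *(c) the images of the $p_{i\sharp}$ generate $D(S)$ under colimits.*

*We then call $\mathcal U$ a $D$-cover. For a $D$-cover:*

- *(d) $M\in D(S)$ is $\otimes$-invertible if every $p_i^*M$ is.*
- *(e) For any morphism of formalisms $\phi:D\to D'$, the family $\mathcal U$ is a $D'$-cover. If $\phi$ is an equivalence at each $U_i$, it is an equivalence at $S$.*

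*Proof.* The pullback of $\langle\mathcal U\rangle$ to $U_i$ is the maximal sieve, so (a) implies (b). Given (b), each $M\simeq[\langle\mathcal U\rangle]\otimes M$ is built by colimits from objects $q_\sharp q^*M$, with $q:U_{i_0}\times_S\dots\times_SU_{i_n}\to S$. This gives (c). Adjunction shows that (c) implies (a).

(d) By the projection formula, $p_i^*$ preserves internal homs. So it inverts the evaluation $M\otimes\underline{\mathrm{Hom}}(M,1)\to1$. Now apply (a).

(e) Condition (b) is preserved by $\phi$. Suppose $\phi$ is an equivalence at each $U_i$. By adjunction, it then induces an equivalence on each $\mathrm{Map}(p_{i\sharp}M,N)$. So $\phi_S$ is fully faithful by (c) for $D$. It is essentially surjective by (c) for $D'$. ∎

**Lemma 4.** *Let $\mathcal B\subset\mathcal C$ be closed, with each $\mathcal B_{/S}$ essentially small. Let $E$ be a formalism on $\mathcal B$. Its right Kan extension*
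$$\widehat E(S)=\lim_{T\in(\mathcal B_{/S})^{\mathrm{op}}}E(T)$$
*is a formalism extending $E$. For each formalism $D$ on $\mathcal C$, restriction gives an equivalence of spaces of morphisms*
$$\mathrm{Map}(D,\widehat E)\simeq\mathrm{Map}(D|_{\mathcal B},E).$$
*If $S$ has a $D$-cover by objects of $\mathcal B$, then the unit $D\to\widehat{D|_{\mathcal B}}$ is an equivalence at $S$.*

*Proof.* Let $p:X\to S$ be smooth. The functor $X\times_S-:\mathcal B_{/S}\to\mathcal B_{/X}$ is a right adjoint, hence cofinal. So $p^*:\widehat E(S)\to\widehat E(X)$ is the limit of the functors $E(T)\to E(X\times_ST)$. By (S4), it has a left adjoint satisfying base change along every $T\to S$ with $T\in\mathcal B$.

The pullbacks to such $T$ are jointly conservative and symmetric monoidal. They carry the base change and projection maps of $\widehat E$ to those of $E$, so $\widehat E$ is a formalism. They also carry the mates of a transformation $D\to\widehat E$ to the mates of its restriction to $\mathcal B$. Hence the Kan extension adjunction restricts to morphisms. The last assertion is Lemma 3(e). ∎

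**Corollary 5.** *A formalism $D$ satisfies descent for every $D$-cover $\mathcal U$ of $S$.*

*Proof.* Apply Lemma 4 to the closed subcategory $\langle\mathcal U\rangle$ of the context $\mathrm{Sm}_S$. It gives $D(S)\simeq\lim_{T\in\langle\mathcal U\rangle^{\mathrm{op}}}D(T)$, which is the Čech limit. ∎

**Proposition 6.** *Let $D$ be a formalism, with sets of objects $\Theta_S\subset D(S)$ stable under pullback. Let $\mathcal B$ be as in Lemma 4. Suppose that every object of $\mathcal C$ has a $D$-cover by objects of $\mathcal B$, and that*
$$D(X)[(p^*\Theta_S)^{-1}]\xrightarrow{\ \sim\ }D(X)[\Theta_X^{-1}]\tag{4.2}$$
*for every smooth $p:X\to S$ in $\mathcal B$. Then there is an initial morphism of formalisms out of $D$ that makes all objects of all $\Theta_S$ invertible. At $S\in\mathcal B$ it is $D(S)\to D(S)[\Theta_S^{-1}]$.*

*Proof.* Using (S2), put $E(S)=D(S)[\Theta_S^{-1}]$ for $S\in\mathcal B$. The left side of (4.2) has the universal property of $D(X)\otimes_{D(S)}E(S)$. By Lemma 2 and (S2), $E$ is a formalism and $D|_{\mathcal B}\to E$ has the required universal property on $\mathcal B$.

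Lemma 4 gives a morphism $D\to\widehat E$, which inverts every $\Theta_S$ by Lemma 3(d),(e). Let $D\to D'$ be any morphism that does so. Then $D'\simeq\widehat{D'|_{\mathcal B}}$ by Lemmas 3(e) and 4. Therefore
$$\mathrm{Map}_{D/}(\widehat E,D')\simeq\mathrm{Map}_{D|_{\mathcal B}/}(E,D'|_{\mathcal B})\simeq *.\qquad ∎$$

## 5. Analytic stacks

From now on $\mathcal C$ is as in the Theorem.

**Lemma 7.** *Let $V$ be a vector bundle on a global quotient $X/G$, and let $F$ be a $V$-torsor. Each $x\in X$, with stabilizer $K$, has a $K$-invariant Stein open neighbourhood $U$ with these properties:*

- *$gU\cap U=\varnothing$ for $g\notin K$, so that $U/K=GU/G$ is open in $X/G$;*
- *on $U/K$, the bundle $V$ comes from a representation of $K$, and $F$ has a section.*

*Proof.* Intersecting the $K$-translates of Stein neighbourhoods gives arbitrarily small invariant Stein neighbourhoods $U$. The first property holds for small $U$ because $X$ is Hausdorff.

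View $V$ and $F$ as equivariant objects on $X$. For small $U$, choose a section of $F|_U$ and a trivialization $\theta:V|_U\to U\times V_x$ that is the identity at $x$. Average both over $K$. Averages are affine combinations, so they make sense in a torsor. The average of $\theta$ is equivariant and is still the identity at $x$. It is thus an isomorphism after shrinking $U$. ∎

**Lemma 8.** *In the category of Nisnevich sheaves on $\mathrm{Sm}_S$, the object $\varnothing$ is initial, increasing ordinal-indexed open unions are colimits, and squares of Nisnevich pairs are pushouts.*

*Proof.* In a topos, a cocone is a colimit if it becomes one after pullback to each member of a cover of its vertex. The empty family covers $\varnothing$. An increasing union, pulled back to one of its members, is eventually constant. The square of a cover by two opens, pulled back to either of them, has two parallel invertible sides. These cases follow.

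The square of a general pair $(U,X)$ on $Y$ likewise becomes a pushout over $U$. Pulling back to $X$, we may then assume that $X\to Y$ has a section $s$. The map $s$ is open. The opens $s(Y)$ and $X\times_YU$ cover $X$ and intersect in $s(U)$. So in
$$\begin{array}{ccccc}U&\to&X\times_YU&\to&U\\ \downarrow&&\downarrow&&\downarrow\\ Y&\xrightarrow{s}&X&\to&Y\end{array}$$
the left square and the outer rectangle are pushouts. Hence the right square is a pushout. ∎

Call a formalism $D$ *local* if all Nisnevich covers are $D$-covers and $[F]\to1$ is invertible for each vector bundle torsor $F\to S$. The target of a morphism from a local formalism is local.

**Proposition 9.** *A formalism is local if and only if it satisfies (A1)–(A4).*

*Proof.* By (4.1), axioms (A2)–(A4) say that $[-]$ sends the relevant squares to pushouts, increasing unions to colimits, and $S\times\mathbb C\to S$ to an equivalence.

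If $D$ is local, then $[-]$ factors through Nisnevich sheaves. Lemma 8 gives (A2) and (A3). It also shows that the unit of $D(\varnothing)$ is initial, which gives (A1). Axiom (A4) is the case of the trivial line bundle.

Conversely, assume (A1)–(A4). Tensoring the colimit diagrams above with any $M$ shows that Nisnevich pairs and increasing covers satisfy Lemma 3(c).

Now let $(U_\alpha)_{\alpha<\lambda}$ be any well-ordered open cover, and take an arrow of $D(S)$ that is invertible on each $U_\alpha$. By induction on $\beta$, it is invertible on $\bigcup_{\alpha<\beta}U_\alpha$. The induction uses (A1) at zero, pairs at successors, and increasing covers at limits. So open covers are $D$-covers. Condition 3(a) is stable under composition, so all Nisnevich covers are $D$-covers.

The invertibility of $[F]\to1$ can therefore be checked locally. By Lemma 7 we may assume that $F=V$ is a vector bundle. Since $[V\times\mathbb C]\simeq[V]\otimes[S\times\mathbb C]\simeq[V]$, the sections of $V\times\mathbb C\to V$ at $0$ and $1$ become homotopic under $[-]$. Composing them with scalar multiplication shows that the zero section gives an inverse of $[V]\to1$. ∎

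**Proposition 10.** *$H$ is the initial local formalism, and $H_\bullet$ is the initial pointed local formalism.*

*Proof.* The category $H(S)$ is the localization of $\mathrm{Psh}(\mathrm{Sm}_S)$ at a set $\mathcal W_S$ of maps. For each $X\in\mathrm{Sm}_S$, these are the maps to $X$ from Čech colimits of Nisnevich covers of $X$ and from vector bundle torsors over $X$.

The sets $\mathcal W_S$ are stable under products with representables, and under the colimit extensions of $f^*$ and $p_\sharp$. So (S1) and (S2) make $H$ a functor to $\mathrm{CAlg}(\mathrm{Pr}^L)$, and the adjunctions $p_\sharp\dashv p^*$ descend to it. The projection formula holds on representables, hence everywhere. Thus Lemma 2 applies to $\mathrm{Sm}\to H$.

By that lemma, (S1) and (S2), morphisms $H\to D$ are the morphisms $\mathrm{Sm}\to D$ whose colimit extension inverts every $\mathcal W_S$. By Lemma 1, this space is contractible or empty. Each map in $\mathcal W_S$ with target $p:X\to S$ is $p_\sharp$ of a map in $\mathcal W_X$ with target $X$. So the space is nonempty exactly when $D$ is local.

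Finally, $H_\bullet(X)\simeq H(X)\otimes_{H(S)}H_\bullet(S)$ by the universal properties. Lemma 2 and (S2), applied to $H\to H_\bullet$, give the second claim. ∎

In a pointed local formalism,
$$\mathrm{Th}(V\oplus V')\simeq\mathrm{Th}(V)\otimes\mathrm{Th}(V').\tag{5.1}$$
Indeed, the opens $(V\smallsetminus0)\times_SV'$ and $V\times_S(V'\smallsetminus0)$ cover $(V\oplus V')\smallsetminus0$. By Lemma 8, the arrow with cofibre $\mathrm{Th}(V\oplus V')$ is therefore the pushout product of the arrows with cofibres $\mathrm{Th}(V)$ and $\mathrm{Th}(V')$.

**Proposition 11.** *Let $S=X/G\in\mathcal C$ be a global quotient. Let $R$ be obtained from $H_\bullet(S)$ by inverting $\mathrm{Th}(W)$ for all representations $W$ of $G$. Then the Thom space of every vector bundle $V$ on $S$ is invertible in $R$.*

*Proof.* On the context $\mathrm{Sm}_S$, put
$$D(Y)=H_\bullet(Y)\otimes_{H_\bullet(S)}R.$$
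By Lemma 2, this is a formalism receiving a morphism from $H_\bullet$. Open covers are therefore $D$-covers.

By Lemma 7, cover $S$ by opens $U/K$ on which $V$ comes from a representation $W_0$ of $K$. This representation is a direct summand of the restriction of $W=\mathrm{Ind}_K^GW_0$. By (5.1), the image of $\mathrm{Th}(V)$ in $D(U/K)$ is a tensor factor of the invertible object $\mathrm{Th}(W)$, so it is invertible. By Lemma 3(d), $\mathrm{Th}(V)$ is invertible in $D(S)=R$. ∎

## 6. Proof of the Theorem

**Construction and (4).** Apply Proposition 6 to $H_\bullet$. Take for $\Theta_S$ all Thom spaces on $S$, and for $\mathcal B$ the global quotients in $\mathcal C$. Hypothesis (4.2) holds for a smooth map $Y/G\to X/G$: by Proposition 11, both sides are obtained from $H_\bullet(Y/G)$ by inverting the Thom spaces of the representations of $G$.

We obtain a morphism $\Sigma^\infty:H_\bullet\to\mathrm{SH}$, where
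$$\mathrm{SH}(S)=\lim_{T\in(\mathcal B_{/S})^{\mathrm{op}}}H_\bullet(T)[\Theta_T^{-1}].$$
By Propositions 6 and 10, $\mathrm{SH}$ is the initial pointed local formalism in which all Thom spaces are invertible. Propositions 6, 10 and 11 give (4).

**The universal property and (2).** By Proposition 9, locality is equivalent to (A1)–(A4). By Lemma 7, every vector bundle comes Nisnevich locally from a representation, on a quotient $U/K$ with $U$ Stein. So by Lemma 3(d), a pointed local formalism satisfies (A5) exactly when all its Thom spaces are invertible. This proves the universal property and the first half of (2).

For a vector bundle torsor $p:F\to S$, the counit $p_\sharp p^*M\to M$ is the invertible map $[F]\otimes M\to M$. Hence $p^*$ is fully faithful.

**(1) and (3).** By Corollary 5, $\mathrm{SH}$ is a Nisnevich sheaf of categories. By Lemma 8, it sends squares of Nisnevich pairs to pullbacks. For (3), take fibres in the square (A2) of the pair $(S\smallsetminus Z,X)$.

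**(5).** We use the following observation twice. A class of objects that generates under colimits and is closed under finite coproducts already generates under sifted colimits. Indeed, $M\amalg-$ preserves sifted colimits. So the closure of the class under sifted colimits is closed under finite coproducts, and hence under all colimits.

By Lemma 7, every $G$-space smooth over $X$ is covered by invariant Stein opens $GU$. Their finite intersections are Stein. Taking Čech colimits shows that the objects $[Y/G]$ with $Y$ Stein generate $H_\bullet(X/G)$ under colimits. They are closed under finite coproducts by Lemma 8, so they generate it under sifted colimits.

It remains to show that the objects $\Sigma^\infty M\otimes\mathrm{Th}(W)^{-1}$ generate $\mathrm{SH}(X/G)$ under sifted colimits. By (5.1), they are closed under tensor products and, on taking common denominators, under finite coproducts. Their closure under colimits is generated by a set, so it is a presentably symmetric monoidal subcategory. It receives $H_\bullet(X/G)$ and contains the inverses of the $\mathrm{Th}(W)$. By the universal property in (4), the identity of $\mathrm{SH}(X/G)$ factors through this subcategory, which is therefore everything. The observation finishes the proof. ∎

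## 7. Comparison with the wording of [M1]

**Reducedness.** In [M1] the charts $X/G$ are reduced, and (A5) is imposed for reduced $X$. We used (A5) only on open subsets of the charts. So the proof applies unchanged to that formulation.

**Covers.** In [M1], covers are defined through the topology generated by our pretopology. This gives the same categories $\mathcal C$, even if arbitrary maps from global quotients are allowed in a covering family.

To see this, refine such a family by a Nisnevich cover $\{S_j\to S\}$. Each $S_j$ is a retract of some $S_j\times_S(X/G)=X'/G$, with $X'$ étale over $X$. Pulling back $X'\to X'/G$ gives a $G$-torsor $T\to S_j$. The stack $T$ is a retract of $T\times_{S_j}X'$, which is a finite covering space of $X'$. Hence $T$ is a complex space, reduced if $X$ is, and $S_j=T/G$.

**Nisnevich pairs.** In [M1], "invertible away from $U$" is tested on closed substacks disjoint from $U$. On a global quotient this is our condition, since orbits are closed. On a general stack we read it as holding after every base change, which is again our condition. Some such reading is necessary. Otherwise the test would be vacuous for the universal open of the sheaf $T\mapsto\{\text{open subsets of }T\}$, and the empty family would cover every stack.

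**Generators.** In (5), the Thom space is taken on the base $X/G$, where the tensor product is formed.
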